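# A short proof that aggregated wavelet thresholding attains the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesneau and Lecué showed that an exponentially weighted average of thresholded wavelet estimators attains the rate $n^{-2s/(2s+1)}$ over Besov balls, with no logarithmic loss, in density estimation and bounded regression. We give a short self-contained proof. The aggregation step uses only a variance, and the thresholding step uses one exponential moment. For thresholds growing linearly with the level, the proof also removes the condition on the threshold constant. Separately, we give a short proof of their general oracle inequality, with the remainder divided by four.

## 1. The theorem

Throughout, $\log$ is the natural logarithm and $\|\cdot\|$ is the norm of $L^2[0,1]$.

**Models.** We observe $n\ge4$ independent copies $Z_i$ of $Z=(X,Y)$ and estimate $f:[0,1]\to[0,B]$.

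- *Density.* $X$ has density $f$, we put $Y=1$, and the loss is $Q(Z,g)=\|g\|^2-2g(X)$.
- *Regression.* $X$ is uniform, $Y\in[0,1]$, $f(x)=\mathbb E[Y\mid X=x]$, $B=1$, and $Q(Z,g)=(Y-g(X))^2$.

**Wavelets.** Let $\{\phi_{\tau k}\}_{0\le k<2^\tau}\cup\{\psi_{jk}\}_{j\ge\tau,\,0\le k<2^j}$ be an orthonormal basis of $L^2[0,1]$ obtained by periodizing bounded, compactly supported wavelets. Thus $\|\psi_{jk}\|_\infty\le2^{j/2}\|\psi\|_\infty$ for all large $j$. Put $\beta_{jk}=\langle f,\psi_{jk}\rangle$. The only property of the Besov ball $B^s_{p,q}(L)$ that we need is that its members satisfy

$$\Big(\sum_k|\beta_{jk}|^p\Big)^{1/p}\le L\,2^{-j(s+1/2-1/p)}\qquad(j\ge\tau),\tag{1}$$

with a maximum on the left when $p=\infty$.

**Thresholding rules.** Let $\Upsilon_0(x)=x$. For $\lambda>0$ and all real $x,y$, assume

$$|\Upsilon_\lambda(x)-y|^2\le C_0\Big(\min(|y|,\lambda)^2+|x-y|^2\,\mathbf 1\{|x-y|\ge\lambda/2\}\Big).\tag{2}$$

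This is the class of rules in [CL], with its two constants merged. It contains hard, soft and non-negative garrote thresholding.

**The estimator.** Put $l=\lceil n/\log n\rceil$ and $m=n-l$. Define $j_1$ by $n/\log n\le2^{j_1}<2n/\log n$. From the first $m$ observations compute

$$\hat\alpha_k=\frac1m\sum_{i\le m}Y_i\phi_{\tau k}(X_i),\qquad \hat\beta_{jk}=\frac1m\sum_{i\le m}Y_i\psi_{jk}(X_i).$$

Fix thresholds $\lambda_d>0$ for $d\ge1$, and set $\lambda_d=0$ for $d\le0$. For $u\in\Lambda=\{0,\dots,\lfloor\log_2n\rfloor\}$, let

$$\hat f_u=\sum_k\hat\alpha_k\phi_{\tau k}+\sum_{j=\tau}^{j_1}\sum_k\Upsilon_{\lambda_{j-u}}(\hat\beta_{jk})\psi_{jk},\qquad g_u=\max(0,\min(\hat f_u,B)).$$

The multi-thresholding estimator is

$$\tilde f=\sum_{u\in\Lambda}w_ug_u,\qquad w_u\propto\exp\Big(-\sum_{i>m}Q(Z_i,g_u)\Big),\qquad\sum_uw_u=1.$$

**Theorem 1.** *Suppose that either*

- *(a) $\lambda_d=\rho d/\sqrt m$, with any $\rho>0$; or*
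- *(b) $\lambda_d=\rho\sqrt{d/m}$, with $\rho\ge\max(4\sqrt B,\,5\|\psi\|_\infty)$.*

*Then, in both models, for all $p,q\in[1,\infty]$, $s>1/p$ and $n\ge4$,*

$$\sup_{f\in B^s_{p,q}(L)}\mathbb E\|\tilde f-f\|^2\le C\,n^{-2s/(2s+1)}.$$

*The supremum is over distributions in the model. The constant depends only on $s,L,B,\rho,C_0$ and the basis, and is uniform for $s$ in compact subsets of $(0,\infty)$.*

This contains the main result of [CL], Theorems 3 and 4 in the arXiv numbering, which we use throughout. That version prints the thresholds as $\rho(j-u)_+$, omitting the sample-size normalization. The appendix shows that the omission must be corrected, and records our other readings of the text.

Case (a) is the printed formula, normalized. Case (b) is the square-root form that appears in the deviation hypothesis of [CL, Theorem 2]. The assumption in [CL] is

$$\rho^2\ge4\log2\,\Big(8B+\frac{8\rho}{3\sqrt2}\big(\|\psi\|_\infty+B\big)\Big).$$

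It implies $\rho^2>22B$ and $\rho>5.2\|\psi\|_\infty$. So every $\rho$ allowed there is covered in both cases.

## 2. Previous proofs and what is new

The rate is the classical minimax rate; see [DJKP, DJ]. The proof in [CL] has two parts.

1. It proves an oracle inequality under a margin assumption. The argument uses the entropy characterization of the weights, Bernstein's inequality, peeling, and integration of tails in two regimes.
2. It imports a risk bound for one well-chosen $\hat f_u$ from Delyon and Juditsky [DJ]. That bound requires a fourth-moment estimate and a large-deviation estimate, which are checked by Rosenthal's and Bernstein's inequalities.

I know of no later simplification of the whole theorem, but there are other approaches to the first part.

- Blanchard and Massart [BM] and Mitchell and van de Geer [MG] treat empirical risk minimization through Bernstein's inequality with a union bound or a maximal inequality.
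- PAC-Bayes arguments treat exponential weights through exponential moments and an entropy duality formula, at a suitably chosen temperature [A, Section 4].
- Høgsgaard, Rebeschini and Wegel [HRW] prove a sharp oracle inequality by a leave-one-out argument. For regression in $[0,1]$ it requires temperature at least $4$, whereas $\tilde f$ has temperature $1$.

None of these addresses the second part. The present proof makes three simplifications.

- **Aggregation needs no concentration inequality.** There are only $M=O(\log n)$ candidates, so a remainder $M/l$ serves as well as $(\log M)/l$. A variance computation gives that remainder in both models.
- **One pointwise inequality controls the thresholding noise.** It replaces the fourth-moment and large-deviation estimates. We can then prove the risk bound directly, for every $\rho>0$ in case (a).
- **The general oracle inequality follows by bounding each expected weight.** Theorem 1 no longer needs that inequality. We nevertheless prove it in Section 4, for every margin exponent, with remainder $\gamma$ in place of $4\gamma$.

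The elementary tools are classical. The split of the risk by resolution level follows [DJKP, DJ]. A remainder polynomial in $M$ under moment assumptions appears for fixed-design least squares selection in [MG, Lemma 5.3]. Applying Chernoff's method to each suboptimal candidate is familiar for empirical risk minimization; see [MW]. No result from these papers is used below.

## 3. Proof of Theorem 1

In both models, for $h\in L^2$,

$$\mathbb E[Yh(X)]=\langle f,h\rangle,\qquad\mathbb E[Y^2h(X)^2]\le B\|h\|^2.\tag{3}$$

For $g$ with values in $[0,B]$,

$$Q(Z,g)-Q(Z,f)\ \text{ has mean }\|g-f\|^2\text{ and variance at most }4B\|g-f\|^2.\tag{4}$$

Indeed, for densities this difference is $\|g\|^2-\|f\|^2-2(g-f)(X)$. For regression it is $(g-f)(X)\,(g(X)+f(X)-2Y)$, and the second factor lies in $[-2,2]$.

Finally, $e^x\le1+x+x^2$ for $|x|\le1$. So independent copies $V_1,\dots,V_N$ of a variable with $|V|\le1$ satisfy

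$$\mathbb E\exp\Big(\sum_iV_i\Big)\le\exp\big(N\,\mathbb EV+N\,\mathbb EV^2\big).\tag{5}$$

Since $\|\tilde f-f\|\le B$, we may assume that $n$ exceeds a constant depending on $\rho$ and the basis. In particular, we may assume $m\ge n/2$, $\tau\le j_1\le\log_2n$, and

$$\max_{j\le j_1,\,k}\|\psi_{jk}\|_\infty\le2^{j_1/2}\|\psi\|_\infty\le2\|\psi\|_\infty\sqrt{m/\log n}.\tag{6}$$

### Step 1. Aggregation

Condition on the first $m$ observations. Put $M=|\Lambda|$ and

$$r_v=\|g_v-f\|^2,\qquad\hat r_v=\frac1l\sum_{i>m}\big(Q(Z_i,g_v)-Q(Z_i,f)\big),\qquad S=\sum_{v:\,r_v>0}\frac{(\hat r_v-r_v)^2}{r_v}.$$

By (4), $\mathbb ES\le4BM/l$, and $\hat r_v=0$ almost surely if $r_v=0$. For every $v$ we therefore have $|\hat r_v-r_v|\le\sqrt{r_vS}\le(r_v+S)/2$. Hence, for all $u,v\in\Lambda$,

$$r_v\le2\hat r_v+S\le3r_u+2S+2(\hat r_v-\hat r_u).$$

Also $w_v\le w_v/w_u=e^{-l(\hat r_v-\hat r_u)}$. Since $xe^{-x}\le1$, this gives $w_v(\hat r_v-\hat r_u)\le1/l$. By convexity,

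$$\|\tilde f-f\|^2\le\sum_vw_vr_v\le3r_u+2S+2M/l.$$

Clipping to $[0,B]$ does not increase the distance to $f$. Taking expectations, we obtain for every fixed $u\in\Lambda$

$$\mathbb E\|\tilde f-f\|^2\le3\,\mathbb E\|\hat f_u-f\|^2+C\frac{\log^2n}{n}.\tag{7}$$

### Step 2. The noise in one coefficient

Let $\tau\le j\le j_1$, $1\le d\le j_1$, $\xi=\hat\beta_{jk}-\beta_{jk}$ and $t=2d/\lambda_d$. For $y\ge1$ we have $y^2\le2e^{y-1}\le2e^{d(y-1)}$. Taking $y=2|\xi|/\lambda_d$ gives

$$\xi^2\,\mathbf 1\{|\xi|\ge\lambda_d/2\}\le\tfrac12\lambda_d^2\,e^{-d}\,(e^{t\xi}+e^{-t\xi}).$$

Put $V=\pm tY\psi_{jk}(X)/m$. By (3) and (5), $\mathbb Ee^{\pm t\xi}\le e^{Bt^2/m}$, provided $|V|\le1$. We check this condition using (6).

- In case (a), $|V|\le4\|\psi\|_\infty/(\rho\sqrt{\log n})\le1$ for large $n$. Moreover $Bt^2/m=4B/\rho^2$ is a constant.
- In case (b), $|V|\le\frac45\sqrt{d/\log n}\le4/(5\sqrt{\log2})<1$. Moreover $Bt^2/m=4Bd/\rho^2\le d/4$.

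In both cases $\lambda_d\le Cd/\sqrt n$, so

$$\mathbb E\big[\xi^2\,\mathbf 1\{|\xi|\ge\lambda_d/2\}\big]\le Cd^2e^{-3d/4}/n.\tag{8}$$

### Step 3. Summing over levels

Let $D=n^{1/(2s+1)}$, so that the target rate is $D/n$. Choose $u=\lfloor\log_2D\rfloor\in\Lambda$. Put

$$\nu=\min(p,2),\qquad\sigma=s+\tfrac12-\tfrac1\nu.$$

Since $s>1/p$, we have $\sigma\ge\min(s,\frac12)$. By (1), together with Hölder's inequality when $p>2$,

$$\Big(\sum_k\beta_{jk}^2\Big)^{1/2}\le\Big(\sum_k|\beta_{jk}|^\nu\Big)^{1/\nu}\le L2^{-j\sigma}.\tag{9}$$

Apply Parseval's identity. Use (3) for the unthresholded coefficients, (2) and (8) for the thresholded ones, and (9) for the omitted ones. This gives

$$\mathbb E\|\hat f_u-f\|^2\le\frac{B(2^\tau+2^{u+1})}{m}+\frac Cn\sum_{d\ge1}2^{u+d}d^2e^{-3d/4}+L^2\sum_{j>j_1}2^{-2j\sigma}+C_0\sum_{\substack{j>u\\ j\ge\tau}}\sum_k\min(|\beta_{jk}|,\lambda_{j-u})^2.$$

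The first two terms are at most $CD/n$, because $2^u\le D$ and $e^{3/4}>2$.

The third is at most $C(\log n/n)^{\min(2s,1)}$. This is at most $CD/n$, because $\min(2s,1)>2s/(2s+1)$.

For the fourth, write $j=u+d$, so that $2^j\ge2^{d-1}D$. Use (9), $1\le\nu\le2$, and the identity $D^{-\sigma\nu}=Dn^{-\nu/2}$:

$$\sum_k\min(|\beta_{jk}|,\lambda_d)^2\le\lambda_d^{2-\nu}\sum_k|\beta_{jk}|^\nu\le Cd\,n^{\nu/2-1}D^{-\sigma\nu}2^{-(d-1)\sigma}=C\,\frac Dn\,d\,2^{-(d-1)\sigma}.$$

Summing over $d$ again gives at most $CD/n$.

Thus $\mathbb E\|\hat f_u-f\|^2\le CD/n$. Since $\log^2n\le CD$, (7) proves the theorem. The bounds $1\le\nu\le2$ and $\sigma\ge\min(s,\frac12)$ make all constants independent of $p,q$ and locally uniform in $s$. ∎

## 4. The general oracle inequality

Now let $Z_1,\dots,Z_n$ be independent copies of an arbitrary $Z$, and let $Q$ be an arbitrary loss. Write $A(g)=\mathbb EQ(Z,g)$ and $A_n(g)=n^{-1}\sum_iQ(Z_i,g)$. Let $f^*$ minimize $A$. Given candidates $f_1,\dots,f_M$ with $M\ge2$, put

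$$r_j=A(f_j)-A(f^*),\qquad b=\min_jr_j,\qquad\varepsilon=(\log M)/n.$$

As in [CL], assume that for some $K\ge1$, $c>0$ and $\alpha=1/\kappa\in(0,1]$, every $j$ satisfies

$$|Q(Z,f_j)-Q(Z,f^*)|\le K\ \text{ a.s.},\qquad\mathbb E\big[(Q(Z,f_j)-Q(Z,f^*))^2\big]\le c\,r_j^\alpha.\tag{10}$$

Take any constants with

$$0<\beta_2\le\beta_1\le\min\Big(\frac1{96c},\frac1{8K\max(1,c)}\Big).$$

The constants of [CL] qualify, since they satisfy $\beta_2\le\beta_1/2$ and $\beta_1\le\min\big(\frac{\log2}{96cK},\frac{3\sqrt{\log2}}{16\sqrt2K}\big)$. Define

$$\gamma=\begin{cases}(b^\alpha\varepsilon/\beta_1)^{1/2}&\text{if }b^{2-\alpha}\ge\varepsilon/\beta_1,\\(\varepsilon/\beta_2)^{1/(2-\alpha)}&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Let $w$ be either the probability vector $w_j\propto e^{-nA_n(f_j)}$ or the point mass at an empirical risk minimizer. If*

$$t\ge4K\varepsilon\qquad\text{and}\qquad t^2\ge16c\,\varepsilon\,(b+t)^\alpha,\tag{11}$$

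*then $\mathbb E\sum_jw_jr_j\le b+2t$. Moreover, $\mathbb E\sum_jw_jr_j\le b+\gamma$.*

For empirical risk minimization, $\sum_jw_jr_j$ is the excess risk. For a convex loss, it bounds the excess risk of $\sum_jw_jf_j$. So this gives [CL, Theorem 1] with $\gamma$ in place of $4\gamma$.

*Proof.* Relabel so that $r_1=b$. Put $\Delta_j=r_j-b$, $U_j=Q(Z,f_j)-Q(Z,f_1)$ and $\theta=2\varepsilon/t$. Then $\mathbb EU_j=\Delta_j$, $\theta\le1$ and $|\theta U_j|\le1$. Both choices of weights satisfy

$$w_j\le\min\big(1,e^{-n(A_n(f_j)-A_n(f_1))}\big)\le e^{-\theta n(A_n(f_j)-A_n(f_1))}.$$

If $\Delta_j>t$, then (10) and (11) give

$$\mathbb EU_j^2\le4c(b+\Delta_j)^\alpha\le4c(b+t)^\alpha\frac{\Delta_j}{t}\le\frac{\Delta_j}{2\theta}.$$

For such $j$, (5) with $V=-\theta U_j$ yields $\mathbb Ew_j\le e^{-n\theta\Delta_j/2}=M^{-\Delta_j/t}$. Therefore

$$\mathbb E\sum_jw_j\Delta_j\le t+\sum_{j:\,\Delta_j>t}(\Delta_j-t)M^{-\Delta_j/t}\le t+t\sup_{x\ge0}xM^{-x}\le2t.$$

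This proves the first claim.

The second claim is trivial if every $r_j\le\gamma$. Suppose instead that some $r_j>\gamma$. We check (11) for $t=\gamma/2$.

In the first case of the definition of $\gamma$ we have $\gamma\le b$, and in the second $\gamma\ge b$. In both cases,

$$\gamma^2\ge\max(b,\gamma)^\alpha\,\varepsilon/\beta_1.\tag{12}$$

Since $(b+\gamma/2)^\alpha\le\frac32\max(b,\gamma)^\alpha$ and $1/\beta_1\ge96c$, the second condition in (11) holds.

By (10), $r_j^2\le cr_j^\alpha$. Hence $\gamma^{2-\alpha}\le c$, and so $\gamma^{1-\alpha}\le\max(1,c)$. Now (12) gives $\gamma\ge\varepsilon/(\beta_1\gamma^{1-\alpha})\ge8K\varepsilon$, which is the first condition. ∎

## Appendix. How the printed statement is read

Nothing here is used in the proofs. We read the arXiv text of [CL] as follows.

- Its condition on $\Upsilon$ has $\min(y,\cdot)$, where $\min(|y|,\cdot)$ is meant.
- The candidates' empirical coefficients are averages over the training sample.
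- The logarithm defining $\Lambda$ has base 2. The proof there needs some $u\in\Lambda$ with $2^u\asymp n^{1/(2s+1)}$ for every $s>0$.
- The thresholds carry the factor $m^{-1/2}$. Using $n^{-1/2}$ instead multiplies $\rho$ by $\sqrt{m/n}\to1$, and our proof still covers every $\rho$ allowed in [CL].
- The constant $C$ may depend on $s$.

The last two readings are forced. The following examples use the Haar basis, hard thresholding and the density model.

**The normalization is necessary.** Take $\lambda_d=\rho d$, $B=20$, $n=2^{8i}$ and $J=3i$, and let $i\to\infty$. Let $f=1+a\psi_{J0}$ with $a=2^{-5J/6}$. Then $f\le3/2$, $f$ lies in a fixed ball of $B^1_{3/2,\infty}$, and $a^2=2^J/n=n^{-5/8}$.

With probability tending to one, two things hold.

- All $|\hat\beta_{jk}|$ with $j\le j_1$ are below $\rho$, because $a\to0$ and their variances sum to $O(1/\log n)$.
- The histogram with $2^{j_1+1}$ cells is bounded by $20$. By (5) and Markov's inequality, a given cell violates this with probability at most $\exp(-17m2^{-j_1-1})\le n^{-2}$.

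On this event every $g_u$ is an unclipped histogram. So the level-$J$ coefficients of $\tilde f$ are $W\hat\beta_{Jk}$, for a single $W\in[0,1]$.

In probability, $\hat\beta_{J0}/a\to1$ and $\sum_{k\ne0}\hat\beta_{Jk}^2/a^2\to1$. For the second limit, expand the squares over pairs of observations. The diagonal part is $(1+o_P(1))2^J/m$. The rest has mean zero and variance at most $2^{J+1}/m^2$. Hence

$$\|\tilde f-f\|^2\ge a^2\big((1-W)^2+W^2-o_P(1)\big)\ge\big(\tfrac12-o_P(1)\big)n^{-5/8}.$$

This rules out the rate $n^{-2/3}$.

**The constant cannot be uniform as $s\to0$.** Let $R_j=2^{-j/2}\sum_k\psi_{jk}$ be the Rademacher functions. For an integer $h\ge2$, take $B=2$ and

$$f=1+\sin\Big(\frac1h\sum_{i=1}^{h^2}R_{j_1+i}\Big).$$

Its wavelet coefficients vanish unless $j_1<j\le j_1+h^2$, and they satisfy $|\beta_{jk}|\le2^{-j/2}/h$. Thus $f\in B^s_{\infty,\infty}(1)$ for $s=(\log_2h)/(j_1+h^2)$.

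The estimator is constant on dyadic intervals of length $2^{-j_1-1}$, and $f$ has mean $1$ on each of them. So the loss is at least $\|f-1\|^2=\frac12\big(1-(\cos(2/h))^{h^2}\big)$, which exceeds $1/3$ for large $h$. But $n^{-2s/(2s+1)}\to h^{-2}$ as $n\to\infty$, and $h$ is arbitrary.
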